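\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}
\theoremstyle{remark}
\newtheorem{rk}{Remark}
\newtheorem{ex}{Example}
\newcommand\C{{\mathbb C}}
\newcommand\PP{{\mathbb P}}
\newcommand\E{{\mathcal E}}
\newcommand\D{{\mathcal D}}
\newcommand\M{{\mathcal M}}
\newcommand\cA{{\mathcal A}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cP{{\mathcal P}}
\newcommand\I{{\mathcal I}}
\newcommand\bC{{\mathbf C}}
\newcommand\bD{{\mathbf D}}
\newcommand\bJ{{\mathbf J}}
\newcommand\bV{{\mathbf V}}
\newcommand\bW{{\mathbf W}}
\newcommand\bO{{\boldsymbol\Omega}}
\newcommand\fg{{\mathfrak g}}
\newcommand\fm{{\mathfrak m}}
\newcommand\fp{{\mathfrak p}}
\newcommand\fq{{\mathfrak q}}
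\newcommand\fr{{\mathfrak r}}
\newcommand\sd{{\mathsf d}}
\newcommand\p{\partial}
\newcommand\ot{\otimes}
\newcommand\sub{\subseteq}
\newcommand\te{\theta}
\newcommand\la{\lambda}
\DeclareMathOperator\gr{gr}
\DeclareMathOperator\Ann{Ann}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Char{Char}
\DeclareMathOperator\depth{depth}
\DeclareMathOperator\hgt{ht}
\DeclareMathOperator\Rm{Rm}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\begin{document}

\title[Integrability via characteristics]{Integrability via characteristics: Lax pairs of arbitrary order in three or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a characteristic property for Lax pairs of arbitrary order and matrix size, dispersive or not, with any number of spectral parameters. Unless the pair is fake, the differences of points on two components of its symbol variety lie in the characteristic variety of the equation. It follows that in every dimension there are only two types of Lax pair, the twistor type and the Kadomtsev--Petviashvili type. When the characteristic variety is a quadric only the first occurs, and in 4D a moving pair of any order forces self-duality. We deduce that all Lax pairs with local coefficients are fake for the Einstein, Yang--Mills and nonlinear Schr\"odinger equations in four or more dimensions, and for nonlinear Klein--Gordon equations and wave maps in three or more dimensions.
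\end{abstract}
\maketitle

\section*{Introduction and main results}

The familiar equations with a Lax pair fall into two groups. Soliton equations, such as the Kadomtsev--Petviashvili (KP) equation, involve at most three independent variables in an essential way. The self-duality equations and their relatives have Lax operators directed along a family of $2$-planes, and are explained by twistor theory~\cite{Pe,Wa,Se}. The basic field equations in $3+1$ dimensions are believed to belong to neither group, and to have no Lax pair at all. A proof must treat all possible Lax operators at once. It must also discard the fake pairs, which exist for integrable and nonintegrable equations alike~\cite{CN,Sa}.

Three lines of earlier work are closest to this problem. Calderbank and Kruglikov~\cite{CK}, following Ferapontov and Kruglikov~\cite{FK}, considered \emph{dispersionless} Lax pairs, which consist of two vector fields with one spectral parameter. They proved that such a pair is characteristic for the equation. For a quadric characteristic variety and a nondegenerate pair, they deduced that the conformal structure on solutions is Einstein--Weyl in 3D and self-dual in 4D. Subsequent geometric work~\cite{BFKN,KM,FrK} also concerns vector fields. Marvan~\cite{Ma} attached to a finite-dimensional zero-curvature representation a characteristic element, which solves a twisted adjoint linearized equation, in analogy with Vinogradov's two-line theorem~\cite{Vi}. Zakharov and Schulman~\cite{ZS1,ZS2} showed, by perturbation theory, that an additional integral of motion forces either a degenerate dispersion law or the vanishing of scattering amplitudes. Our aim is to obtain conclusions of this kind from the existence of a Lax pair alone, with no restriction on its order or size.

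Let $\E:F=0$ be an analytic PDE system in $d\geq3$ independent variables $x$. We assume that $\E$ is \emph{essentially determined} (Definition~\ref{d:det}). This includes all determined systems, and the Einstein and Yang--Mills equations for $d\geq4$. We allow the derivatives to carry positive weights. Then the \emph{characteristic variety} $\chi$, the zero set of the determinant of the weighted symbol, is the leading dispersion relation. The \emph{standard} weights are all equal to $1$.

Consider a linear system
\begin{equation}\label{lax}
\cL\psi=0,
\end{equation}
whose coefficients are meromorphic functions of $x$, of finitely many derivatives of a solution $u$, and of spectral parameters $\la\in\C^r$, $r\geq0$. The matrix $\cL$ may have any size and order, and may contain derivatives in $\la$. We call~\eqref{lax} a \emph{Lax system} if it is overdetermined, of pure codimension $c\geq2$, and transverse to the $\la$-directions (Definition~\ref{d:lax}). A \emph{Lax pair} is the case $c=2$. Fixing generic momenta $\mu$ conjugate to $\la$ in the characteristic variety of~\eqref{lax} gives its \emph{symbol variety} $\Sigma$, which has codimension $c$ in the space of covectors $\xi$.

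We call~\eqref{lax} \emph{fake} if every variation of $u$ changes $\cL$ by a local infinitesimal gauge transformation, and \emph{genuine} otherwise (Definition~\ref{d:fake}). This asks very little. For a determined system, a pair in Zakharov--Shabat form is fake only if its curvature can be made to vanish to second order on $\E$ (Proposition~\ref{p:ZS}).

\begin{theorem}\label{t:char}
Let an essentially determined system have a genuine Lax system. Then $c=2$, and $\Sigma$ has irreducible components $\Sigma',\Sigma''$, possibly equal, such that
\[
\Sigma'-\Sigma''=\{\xi'-\xi'':\xi'\in\Sigma',\ \xi''\in\Sigma''\}\sub\chi .
\]
\end{theorem}

For a dispersionless pair spanning a $2$-plane $\Pi$, the variety $\Sigma$ is a translate of $\Ann\Pi$, and we recover the characteristic property of~\cite{CK}. For KP, $\Sigma$ is a twisted cubic, and we recover the degenerate dispersion law of~\cite{ZS1}. Our second result says that these two models are exhaustive. A \emph{translation surface} is a surface of the form $\Gamma'-\Gamma''$, for curves $\Gamma',\Gamma''$ in $3$-space.

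\begin{theorem}\label{t:types}
In Theorem~\textup{\ref{t:char}}, one of the following holds.
\begin{itemize}
\item \emph{Twistor type:} $\Sigma'$ and $\Sigma''$ are parallel affine subspaces of codimension two.
\item \emph{KP type:} the closure of $\Sigma'-\Sigma''$ is a component of $\chi$, and is the preimage of a translation surface under a linear map onto $3$-space.
\end{itemize}
If the weights are standard and $\chi$ contains no hyperplane, only the first case occurs.
\end{theorem}

For a quadric, the geometry found in~\cite{CK} therefore governs all Lax pairs.

\begin{theorem}\label{t:quad}
Let $\E$ be essentially determined with standard weights, let $\chi$ be a nonsingular quadric, and suppose that $\E$ has a genuine Lax system. Then $d\leq4$, and $\Sigma$ has a component parallel to $\Ann\Pi$, where $\Pi$ is a null plane if $d=3$ and an $\alpha$-plane if $d=4$. Moreover:
\begin{enumerate}
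\item if $r\leq1$, this component defines a pair of vector fields lifting $\Pi$ and commuting on $\E$;
\item if $d=4$, then either the conformal structure is self-dual on every solution, or $\Pi$ is independent of $\la,\mu$ and is an integrable distribution on every generic solution.
\end{enumerate}
\end{theorem}

In Lorentzian signature, self-duality means conformal flatness. Our main application is the following.

\begin{theorem}\label{t:nogo}
Every Lax system is fake for each of the following equations:
\begin{enumerate}
\item the vacuum Einstein equations, with any cosmological constant, for $d\geq4$;
\item the Yang--Mills equations on flat space with semisimple Lie algebra, for $d\geq4$;
\item the equation $\Box u=f(u)$ with $f''\not\equiv0$, for $d\geq3$;
\item the wave map equation on flat space, for $d\geq3$, if the curvature of the target annihilates no nonzero vector \textup(for example, a sphere or a semisimple group\textup);
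\item any system $iu_t+\Delta u=f(t,x,u,\bar u,\nabla u,\nabla\bar u)$ in at least three space variables;
\item any determined system with $d\geq5$ whose projective characteristic variety is a smooth hypersurface of degree at least two.
\end{enumerate}
\end{theorem}

The weights are standard, except that $\p_t$ has weight $2$ in (5).

\begin{proof}
A smooth hypersurface of degree at least two in $\PP^{d-1}$ contains no linear space of dimension greater than $(d-2)/2$. The twistor type requires one of dimension $d-3$. Thus Theorem~\ref{t:types} proves (6), and also (1)--(4) for $d\geq5$.

In (5), we treat $u$ and $\bar u$ as independent unknowns. Then $\chi$ is a union of two paraboloids $\tau=\pm k\cdot k$, with $k\in\C^{d-1}$. Neither is invariant under a translation, so the KP type is excluded for $d\geq4$. An affine subspace of a paraboloid projects injectively to $k$-space, and its direction is isotropic. Its dimension is therefore at most $(d-1)/2<d-2$, which excludes the twistor type.

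Case (1) with $d=4$ is proved in Section~\ref{s:einstein}, and the remaining cases in Section~\ref{s:ex}.
\end{proof}

The bounds on $d$ in (3) and (4) are sharp, as the sine-Gordon equation and the principal chiral model show in 2D. The scope of the theorem is discussed in Remark~\ref{r:scope} and Section~\ref{s:ext}.

We begin in Section~\ref{s:def} by regarding~\eqref{lax} as a module over the ring of total differential operators. Its dependence on $u$ is then a class in an $\Ext^1$ group. In Section~\ref{s:char} we locate the symbol of this class by a depth estimate, and prove Theorems~\ref{t:char} and~\ref{t:types}. Section~\ref{s:quad} deduces Theorem~\ref{t:quad} from Gabber's theorem. In Section~\ref{s:app} we treat flat conformal structures, for which Theorem~\ref{t:quad} gives no obstruction, by perturbing a generic solution with rapidly oscillating waves.

\section{Lax systems: purity and nontriviality}\label{s:def}

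\subsection{Equations and their symbols}
We work in the complex analytic category, complexifying real equations. We assume that, near a chosen point, the infinite prolongation $\E_\infty$ is a submanifold of the jet space, with ideal $\I$ generated by $F$ and its total derivatives. Let $K$ be the field of germs, at a point of $\E_\infty\times\C^r$, of meromorphic functions of finite order. Statements about generic solutions are to be read as identities in $K$ or its algebraic closure $\bar K$.

The total derivatives $D_1,\ldots,D_d$ and the derivatives $\p_j=\p/\p\la^j$ commute. Together with $K$ they generate a ring $\D$ of differential operators. Let $\delta$ be the differential at fixed $x,\la$, and let $\Omega$ be the $K$-span of $\delta K$. Then $\Omega$ is a left $\D$-module, and $\delta$ commutes with $D_i$ and $\p_j$. The module $\Omega$ is generated by the $\delta u^a$, subject to $\p_j\delta u^a=0$ and to the linearized equation $\ell(\delta u)=0$.

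Give $D_i$ a positive integer weight $w_i$, and give $\p_j$ weight $1$. Then $R=\gr\D=K[\xi,\mu]$. Assign integer degrees to the $\delta u^a$ and filter $\Omega$ accordingly. The \emph{symbol module} $G=\gr\Omega$ is annihilated by $\mu$. We write $\zeta$ for $\xi$ acting on $G$, so that $G$ is a finitely generated $K[\zeta]$-module.

\begin{dfn}\label{d:det}
A finitely generated $K[\zeta]$-module $G$ satisfies condition (S) for a nonzero polynomial $p$ if, for every prime $\fp$,
\[
\depth G_\fp\geq\min(2,\hgt\fp-1),\qquad\text{and $G_\fp$ is free when $p\notin\fp$}.
\]
The system $\E$ is \emph{essentially determined}, with characteristic variety $\chi=\{p=0\}$, if $\gr\Omega$ satisfies (S) for a weighted homogeneous $p$.
\end{dfn}

\begin{ex}[Determined systems]
Suppose that $\ell$ is square and that its weighted symbol, in the sense of Douglis and Nirenberg, has determinant $p\neq0$. Then this symbol is a free resolution of $G$ of length one, so (S) holds. We call such systems \emph{determined}.
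\end{ex}

\begin{ex}[Einstein and Yang--Mills]\label{ex:gauge}
The symbols of the Bianchi identity and of $\ell$ give a complex $0\to G_2\to G_1\to G_0$ of free modules. By self-adjointness, its first map is the symbol of a gauge transformation, $v\mapsto\zeta\odot v$ or $v\mapsto\zeta\ot v$. This map is injective at every point $\zeta\neq0$. The complex is exact at every non-null $\zeta$. By the Buchsbaum--Eisenbud criterion~\cite[Theorem~1.4.13]{BH}, it is a resolution. Since the Bianchi identity holds for the operators themselves, it resolves $\gr\Omega$. Thus $G$ is locally free off the null cone. It has projective dimension at most $1$ off the origin, and at most $2$ at the origin. For $d\geq4$, condition (S) holds with $p=\zeta\cdot\zeta$.
\end{ex}

\subsection{Lax systems and their variation}
A matrix $\cL$ over $\D$ defines the left module $\M$ generated by the components of $\psi$, with relations $\cL\psi=0$. Its characteristic variety $\Char\M\sub\bar K^{d+r}$ is the support of $\gr\M$ for any good filtration. The module is \emph{pure of codimension $c$} if the characteristic variety of every nonzero submodule has codimension $c$. This is a homological property, independent of the weights~\cite[Appendix~IV]{Bj}. Simple modules are pure, and every module has a canonical filtration with pure quotients.

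\begin{dfn}\label{d:lax}
We call $\cL$ a \emph{Lax system} if $\M\neq0$ is pure of codimension $c\geq2$, and $\Char\M\cap\{\mu=0\}$ has dimension $d-c$.
\end{dfn}

The last condition is automatic if $\cL$ contains no $\la$-derivatives. For vector fields, it is the transversality required in~\cite{CK}. Since $\Char\M$ is a weighted cone, semicontinuity shows that \emph{every} fibre of its projection to $\mu$-space has codimension at least $c$. Hence each component of $\Char\M$ dominates $\mu$-space. The \emph{symbol variety} $\Sigma\sub L^d$ is the generic fibre, taken over an algebraic closure $L$ of $K(\mu)$.

We use the following theorem of Bj\"ork~\cite[Appendix~IV, Theorem~4.11]{Bj}. \emph{Over a positively filtered ring whose graded ring is commutative, noetherian and regular, a pure module has a good filtration whose graded module is pure.} We fix such a filtration. Thus $N=\gr\M$ has no embedded primes, and all its minimal primes have height $c$.

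If $V$ is a left $\D$-module, then $V\ot\D$ is a bimodule by the Leibniz rule. (Unmarked tensor products are over $K$.) Applying $\delta$ to coefficients gives a derivation $\delta\colon\D\to\Omega\ot\D$.

\begin{dfn}\label{d:fake}
A Lax system is \emph{fake} if $\delta\cL=h\cL-\cL g$ for some matrices $g,h$ over $\Omega\ot\D$. Otherwise it is \emph{genuine}.
\end{dfn}

Here $g$ and $h$ are differential operators of any order, with coefficients linear in finitely many derivatives of $\delta u$. Differentiating the relations among the rows of $\cL$ shows that $(\delta\cL)\psi$ is a cocycle. Its class, the \emph{variation} of $\M$, lies in
\[
H^1(\Omega),\qquad\text{where}\quad H^i(V):=\Ext^i_\D(\M,V\ot\M).
\]
The system is fake exactly when this class vanishes. All our results will use only $H^1(\Omega)\neq0$.

\begin{rk}\label{r:scope}
Neither $c\geq2$ nor purity can be dropped. The linearized equation is itself a linear system with $c=1$ attached to every PDE. Also, for arbitrary $f$, the equation $\Box u=D_t^2f(u)$ is the compatibility condition of $\Box\phi=f(u)$, $D_t^2\phi=u$. The homogeneous form of this system is not pure, and its pure quotients do not involve $u$. Neither construction says anything about integrability.
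\end{rk}

\subsection{Zakharov--Shabat pairs}
Let $\cA\sub\D$ be generated by $K$, $D_3,\ldots,D_d$ and the $\p_j$. Consider
\begin{equation}\label{ZS}
D_1\psi=A\psi,\qquad D_2\psi=B\psi,
\end{equation}
where $A,B$ are square matrices over $\cA$. Extend their coefficients off $\E$, and suppose that the curvature $\Theta=[D_1-A,D_2-B]$ vanishes on $\E$.

\begin{prop}\label{p:ZS}
The system~\eqref{ZS} is pure of codimension two. It is a Lax pair if $A,B$ contain no $\la$-derivatives, or if the weights are standard and $A,B$ have order at most one.

If $\E$ is determined, the pair is fake if and only if, for some extension, $\Theta$ has coefficients in $\I^2$. It is genuine if $\Theta\equiv\sum(D^\alpha F^a)\Lambda_{a\alpha}$ modulo $\I^2$, where only $D_3,\ldots,D_d$ occur in $D^\alpha$ and the operators $\Lambda_{a\alpha}$ do not all vanish on $\E$.
\end{prop}

\begin{proof}
The module $\M$ is free over $\cA$. For large $w_1,w_2$, the module $\gr\M$ is free over $\gr\cA$, which gives purity. The same holds with standard weights in the first order case, which gives transversality.

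The groups $H^i(V)$ are computed by the Koszul complex of the operators $[D_1-A,\cdot\,]$ and $[D_2-B,\cdot\,]$ on matrices over $V\ot\cA$. Let $V$ have a $K$-basis $D^\alpha v^a$, with $\p_jv^a=0$, and filter by the number of derivatives $D_1,D_2$ on the $v^a$. The graded complex is the Koszul complex of two polynomial variables. Hence $H^1(V)=0$, and the terms without $D_1,D_2$ form a complement to the coboundaries in degree two.

Apply this to the first two terms of $0\to\I/\I^2\to\Omega_J\to\Omega\to0$, where $\Omega_J$ is freely spanned by the $D^\alpha\delta u^a$ and $\I$ is localized along $\E$. The connecting map $H^1(\Omega)\to H^2(\I/\I^2)$ is injective, and takes the variation to $\pm\Theta$. Changing the extension changes $\Theta$ modulo $\I^2$ by an arbitrary coboundary. Both claims follow.
\end{proof}

Thus the usual Lax pairs for the KP, Davey--Stewartson, dispersionless KP and Yang equations are genuine.

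\begin{ex}[KP]
The pair $\psi_y=\psi_{xx}+u\psi$, $\psi_t=\psi_{xxx}+\frac32u\psi_x+v\psi$ has curvature $F^1D_x+F^2$, where
\[
F^1=2v_x-\tfrac32u_{xx}-\tfrac32u_y,\qquad F^2=u_t-v_y+v_{xx}-u_{xxx}-\tfrac32uu_x.
\]
Give $D_x,D_y,D_t$ the weights $1,2,3$. Then $\chi=\{4\xi_x\xi_t=\xi_x^4+3\xi_y^2\}$ and $\Sigma=\{(z,z^2,z^3)\}$. One checks directly that $\Sigma-\Sigma$ is dense in $\chi$.
\end{ex}

\section{The characteristic condition for Lax systems}\label{s:char}

\subsection{Symbols and a depth estimate}
Choose a finite filtered free resolution $(\cP_\bullet,\sd)$ of $\M$ whose graded complex resolves $N$. Then $H^i(V)$ is the cohomology of
\[
C^\bullet(V)=\Hom^\bullet_\D(\cP,V\ot\cP).
\]
Its elements are matrices over $V\ot\D$, and its differential is the graded commutator with $\sd$.

Put $S=K[\zeta,\eta,\mu]$. For a $K[\zeta]$-module $G$, regard $G\ot N$ as an $S$-module, where $\eta$ denotes $\xi$ acting on $N$. By the Leibniz rule, $R$ acts on $\gr(\Omega\ot\M)$ through the flat map
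\[
R\to S,\qquad \xi\mapsto\zeta+\eta,\quad\mu\mapsto\mu .
\]
Hence the cohomology of $\gr C^\bullet(\Omega)$ is $h^\bullet(\gr\Omega)$, where
\[
h^i(G):=\Ext^i_R(N,G\ot N)=\Ext^i_S(S\ot_RN,G\ot N).
\]
If $G$ is finitely generated, these are finitely generated $S$-modules.

\begin{lem}\label{l:depth}
Let $G$ satisfy \textup{(S)} for $p$. Then $h^0(G)=0$. If $\fq$ is an associated prime of $h^1(G)$, then $c=2$ and $\fq\cap K[\mu]=0$. Moreover, the zero set of $\fq$ over $L$ is a union of sets
\begin{equation}\label{supp}
\{(\zeta,\eta):\eta\in\Sigma'',\ \zeta+\eta\in\Sigma'\},
\end{equation}
where $\Sigma',\Sigma''$ are components of $\Sigma$ with $p(\Sigma'-\Sigma'')=0$. The same holds over any field extension of $K$.
\end{lem}

In particular, taking $p=1$, we see that $h^0$ and $h^1$ vanish on free modules.

\begin{proof}
Let $\fq$ be a prime in the support of $S\ot_RN$ with $\depth(G\ot N)_\fq\leq1$. Put
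\[
\fp=\fq\cap K[\zeta],\qquad\fr=\fq\cap K[\eta,\mu],\qquad e=\hgt\fq-\hgt\fp-\hgt\fr\geq0 .
\]
The tensor product of minimal free resolutions of $G_\fp$ and $N_\fr$ remains minimal at $\fq$. The Auslander--Buchsbaum formula therefore gives
\begin{equation}\label{depth}
\depth(G\ot N)_\fq=\depth G_\fp+e+\depth N_\fr .
\end{equation}
Let $(\eta_0,\mu_0)$ be the generic point of $\fr$. Over its residue field, $\fq$ defines a subvariety $Y$ of $\zeta$-space of codimension $\hgt\fp+e$. The translate $\eta_0+Y$ lies in the fibre of $\Char\M$ over $\mu_0$. Hence
\[
\hgt\fp+e\geq c\geq2 .
\]
If $p\notin\fp$, or if $\hgt\fp\geq3$, then (S) makes~\eqref{depth} at least $2$. So $p\in\fp$ and $\hgt\fp\leq2$. Now (S) gives
\[
1\geq\depth(G\ot N)_\fq\geq(\hgt\fp+e-1)+\depth N_\fr .
\]
It follows that the depth at $\fq$ is exactly $1$, that $\hgt\fp+e=c=2$, and that $\depth N_\fr=0$.

As $N$ has no embedded primes, $\fr$ is a minimal prime of $N$. Thus $\mu_0$ is generic, and $\eta_0$ is a generic point of a component $\Sigma''$ of $\Sigma$. Each geometric component of $\eta_0+Y$ has codimension two, so it is a component $\Sigma'$ of $\Sigma$. Since $p$ vanishes on $Y$ and $\eta_0$ is generic, $p(\Sigma'-\Sigma'')=0$. The zero set of $\fq$ is then as stated.

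We have shown that $G\ot N$ has depth at least $1$ along the support of $S\ot_RN$. Hence $h^0(G)=0$. If $h^1(G)\neq0$, choose $f\in\Ann(S\ot_RN)$ which is regular on $W=G\ot N$. Then $h^1(G)=\Hom_S(S\ot_RN,W/fW)$. Its associated primes lie in the support of $S\ot_RN$ and are associated to $W/fW$. So $W$ has depth $1$ at them, and the preceding argument applies. Finally, all properties of $N$ that we used survive field extension.
\end{proof}

\subsection{Proof of Theorem~\ref{t:char}}\label{s:proof1}
The filtration of $C^1(\Omega)$ is bounded below. Choose a cocycle $\omega$ of least degree representing the variation. Its symbol is not a coboundary, since otherwise we could lower the degree of $\omega$. It therefore defines a nonzero class $\sigma\in h^1(\gr\Omega)$. Apply Lemma~\ref{l:depth} to a minimal prime over $\Ann\sigma$. \qed

\subsection{Proof of Theorem~\ref{t:types}}\label{s:proof2}
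Let $Z$ be the closure of $\Sigma'-\Sigma''$. As $Z\neq L^d$, no tangent space of $\Sigma'$ spans $L^d$ together with a tangent space of $\Sigma''$. The conormal planes of $\Sigma'$ and $\Sigma''$ thus form irreducible families $\cF',\cF''$ of lines in $\PP^{d-1}$, and each line of $\cF'$ meets each line of $\cF''$.

Suppose that one family is a single line. Then the corresponding variety is an affine subspace, with direction $U$ say. So $Z$ is the preimage of a point or a curve in the plane $L^d/U$. A point gives the twistor type. A curve gives the KP type, because the product of a curve and a line is a translation surface.

Now let both families be infinite. Then $Z$ is a hypersurface, hence a component of $\chi$. We claim that any two lines of $\cF'$ meet. Otherwise three generic ones are pairwise skew. Having infinitely many transversals, they lie in a $\PP^3$, and $\cF''$ is dense in a ruling of a smooth quadric there. The Gauss map of $\Sigma''$ then has rank one. Its derivative along $v$ is $\mathrm{II}(v,\cdot)$, where $\mathrm{II}$ is the second fundamental form. By symmetry of $\mathrm{II}$, this homomorphism vanishes on the kernel of the derivative of the Gauss map, so it has rank at most one. But a nonzero tangent vector to a ruling of a smooth quadric is a homomorphism of rank two. This proves the claim.

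Take two distinct lines of $\cF'$, meeting at $O$ and spanning a plane $P$. By irreducibility, the lines of $\cF''$ all pass through $O$ or all lie in $P$. A line meeting infinitely many concurrent lines passes through their common point, unless they are coplanar and it lies in their plane. Dually, a line meeting infinitely many coplanar lines lies in their plane or passes through a point common to all of them. Hence $\cF'\cup\cF''$ is concurrent or coplanar.

In the concurrent case, a nonzero linear function is constant on both $\Sigma'$ and $\Sigma''$, so $Z$ is a hyperplane. In the coplanar case, both varieties are invariant under a common subspace of dimension $d-3$, and project to curves in the quotient. Both cases are of KP type.

Finally, let the weights be standard. In the KP type, the translation surface is then a cone. Parametrize it locally as $\gamma'(s)-\gamma''(t)$. Its second fundamental form is diagonal in $s,t$. If the cone is not a plane, this form has rank one, with radial kernel. So one coordinate direction is radial, say $\dot\gamma'(s)\parallel\gamma'(s)-\gamma''(t)$. Differentiating in $t$ gives $\dot\gamma''\parallel\dot\gamma'$, which is impossible on a surface. Hence $Z$ is a hyperplane. \qed

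\section{Lax systems characteristic for a quadric}\label{s:quad}

\subsection{Proof of Theorem~\ref{t:quad}}\label{s:proof3}
By Theorem~\ref{t:types}, $\Sigma'-\Sigma''$ is an affine subspace of the null cone. Its direction $U$ is isotropic of dimension $d-2$. Thus $d\leq4$ and $U$ is maximal isotropic. It follows that
\begin{equation}\label{U}
\Sigma'-\Sigma''=U,\qquad\Sigma'=\Sigma''.
\end{equation}
Let $\Pi$ be the annihilator of $U$. After permuting the $x^i$, the component $\Sigma''$ is given by
\[
H_1=\xi(X)+m=0,\qquad H_2=\xi(Y)+n=0,
\]
where $X=\p_{x^1}-\sum_{i\geq3}\alpha^i\p_{x^i}$ and $Y=\p_{x^2}-\sum_{i\geq3}\beta^i\p_{x^i}$ span $\Pi$, and $\alpha^i,\beta^i,m,n\in L$.

Gabber's theorem~\cite{Ga} states that, \emph{over a filtered $\mathbb Q$-algebra with commutative noetherian graded ring, the radical of $\Ann\gr\M$ is closed under the Poisson bracket for every finitely generated module $\M$.} Here the bracket is the canonical one in the variables $(x,\la;\xi,\mu)$, formed with total derivatives. It extends uniquely to $L[\xi]$. At the generic point of $\Sigma''$ the radical is generated by $H_1,H_2$, so $\{H_1,H_2\}$ vanishes on $\Sigma''$. This bracket does not involve $\xi_1$ or $\xi_2$. Therefore
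\begin{equation}\label{comm}
\{H_1,H_2\}=0 .
\end{equation}

If $r\leq1$, homogeneity shows that $X,Y$ are independent of $\mu$ and that $m,n$ are linear in $\mu$. So $H_1,H_2$ are the symbols of vector fields, which commute by~\eqref{comm}. This proves (1).

Let $d=4$. On a generic solution, the Hamiltonian vector fields of $H_1,H_2$ commute and project to $X,Y$. Their leaves project to $\alpha$-surfaces, and each generic plane $\Pi(x,\la,\mu)$ is tangent to one of these. By~\cite{Pe}, a plane tangent to an $\alpha$-surface is a root of the quartic which one half of the Weyl tensor defines on the line of $\alpha$-planes. If this quartic vanishes identically, the conformal structure is self-dual, for a suitable orientation. Otherwise the coefficients of $X,Y$ are algebraic over the functions on $\E_\infty$, and so are independent of $\la,\mu$. The part of~\eqref{comm} linear in $\xi$ is then $[X,Y]=0$. This proves (2). \qed

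\begin{rk}
Let $d=3$ and $r=1$. If the vector fields in (1) form a nondegenerate dispersionless Lax pair in the sense of~\cite{CK}, then the Einstein--Weyl property follows from that paper.
\end{rk}

\subsection{The Einstein equations in 4D}\label{s:einstein}
Suppose that they have a genuine Lax system. Every algebraic Weyl tensor occurs at some point of $\E_\infty$. So on a generic solution, both halves of the Weyl tensor have four distinct roots. By Theorem~\ref{t:quad}, such a solution is foliated by $\alpha$-surfaces. The complex Goldberg--Sachs theorem~\cite{PH} states that, for an Einstein metric, the tangent plane of such a foliation is a \emph{repeated} root. This contradiction completes the proof of Theorem~\ref{t:nogo}(1).

\section{Applications and generalizations}\label{s:app}

It remains to prove cases (2)--(4) of Theorem~\ref{t:nogo} for $d\leq4$. Now $\chi$ is the null cone of a constant form $Q(\zeta)=\zeta\cdot\zeta$. We show that a Lax system forces an interaction coefficient of resonant waves to vanish. The idea of using such coefficients comes from~\cite{ZS2}. Since Lax operators may be singular at the vacuum, we work at high frequency on a generic solution.

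Assume that a genuine Lax system exists, and take $\omega$ and $\sigma$ as in Section~\ref{s:proof1}. By~\eqref{supp} and~\eqref{U}, the support of $\sigma$ over $L$ contains $U\times\Sigma''$.

\subsection{Wave perturbations}
Let $s=1$ or $2$. Adjoin to $K$, as constants, independent generic null covectors $\te_1,\ldots,\te_s$. For $I\sub\{1,\ldots,s\}$ put $\te_I=\sum_{i\in I}\te_i$ and $q_I=Q(\zeta-\te_I)$. Note that $\te_{12}$ is a generic covector. By genericity,
\begin{equation}\label{generic}
q_I(\zeta_0)\neq0\qquad\text{for all $\zeta_0\in L^d\setminus\{0\}$ and $I\neq\emptyset$}.
\end{equation}
Let $K'$ be a differential field extension of $K(\te)$. We shall take it to contain solutions, independent of $\la$, of linear transport equations along constant directions. These are adjoined by treating a solution and its transverse derivatives as indeterminates. From now on we tensor the modules $h^i$ with $K'(\mu)$.

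\begin{lem}\label{l:van}
For $I\neq\emptyset$, let $G_I$ be the translate of $G=\gr\Omega$ by $\te_I$. Then
\[
h^1(G_I)=0,\qquad h^1\bigl(K'[\zeta]/(\zeta-\te_I)\bigr)=0.
\]
\end{lem}

\begin{proof}
The module $G_I$ satisfies (S) for $q_I$. The set $\Sigma'-\Sigma''$ is defined over $L$ and has positive dimension, so $q_I$ cannot vanish on it, by~\eqref{generic}. Lemma~\ref{l:depth} gives the first claim.

For the second, we localize at a generic point in $\zeta$-space over $K(\mu)$, and then extend the field. If $|I|=2$, we start from $h^1(K[\zeta])=0$. If $|I|=1$, we start from $h^1(K[\zeta]/(Q))$. By Lemma~\ref{l:depth} and Section~\ref{s:proof2}, this module is supported over finitely many subspaces of codimension two. It therefore vanishes at the generic point of the cone.
\end{proof}

Introduce commuting symbols $e_i$ with $e_i^2=0$, which behave as multiples of $\exp(\te_i\cdot x/\hbar)$. That is, $\hbar De_i=\te_ie_i$ and $\p_je_i=0$. Put $e_I=\prod_{i\in I}e_i$ and $\bW=\bigoplus_IK'[[\hbar]]e_I$.

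A \emph{wave perturbation} is a solution $u+\sum_{I\neq\emptyset}u_Ie_I$ of $\E$, where the $u_I$ are Laurent series in $\hbar$ over $K'$, independent of $\la$. Since the $e_i$ are nilpotent, Taylor's formula gives a homomorphism of differential rings $\iota\colon K\to\bW[\hbar^{-1}]$.

We call the perturbation \emph{admissible} if $\hbar^2\iota(\ell)$ is a polynomial in $\hbar D$ with coefficients in $\bW$. For Yang--Mills, we require the same of $\hbar$ times the perturbed Bianchi operator. We allow a preliminary change of frame over $\bW$, equal to the identity modulo the $e_i$.

For an admissible perturbation, let $\bO^\iota$ be the $\hbar$-adically completed module over $\bW[\hbar D]$ generated by $\delta u$, with relations $\hbar^2\iota(\ell)\delta u=0$. Put $G^\iota=\bO^\iota/\hbar$. This is a $K'[\zeta]$-module, with $\zeta=\hbar D$ acting on the left. Thus $e_I\zeta=(\zeta-\te_I)e_I$.

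Modulo $\hbar$, the perturbed complex of free modules is filtered by powers of the $e_i$. Its graded pieces are the translates by $\te_I$ of the resolution of $G$. So it is a resolution of $G^\iota$, and $\bO^\iota$ has no $\hbar$-torsion. Setting the $e_i$ to zero gives an exact sequence
\begin{equation}\label{ses}
0\to\bJ\to\bO^\iota\to\bO\to0 .
\end{equation}
Here $\bO$ is the completed Rees module of $K'\ot\Omega$, and $\bJ/\hbar$ is an iterated extension of the $G_I$ with $I\neq\emptyset$.

\begin{prop}\label{p:lift}
For every admissible wave perturbation, $\sigma$ lies in the image of $h^1(G^\iota)\to h^1(G)$.
\end{prop}

\begin{proof}
Let $\bD=K'(\mu)[\xi][[\hbar]]$, with the product
\[
P*P'=\sum_{\alpha,\beta}\frac{\hbar^{|\alpha|+|\beta|}}{\alpha!\,\beta!}\,(\p_\xi^\alpha\p_\mu^\beta P)\,(D^\alpha\p_\la^\beta P').
\]
The ring $\D$ embeds in $\bD[\hbar^{-1}]$ by $D_i\mapsto\xi_i/\hbar$ and $\p_j\mapsto\mu_j/\hbar$. After rescaling by the powers of $\hbar$ prescribed by the filtration, $\sd$ has entries in $\bD$ and reduces to its symbol.

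Let $\bV$ be $K'[[\hbar]]e_I$ or a module in~\eqref{ses}. The same formula makes the completed tensor product $\bV\hat\ot\,\bD$ a $\bD$-bimodule. It converges because each coefficient of $P$ is polynomial in $\xi$. Matrices over this bimodule form a complex $\bC(\bV)$, with differential $[\sd,\cdot\,]$. The complex is complete and has no $\hbar$-torsion. Its cohomology modulo $\hbar$ is $h^\bullet(\bV/\hbar)$.

\emph{Step 1: removing the waves from the Lax system.} By Lemma~\ref{l:van} and successive approximation, $H^1(\bC(K'[[\hbar]]e_I))=0$ for $I\neq\emptyset$. The same holds after inverting $\hbar$. Write $\iota(\sd)=\sd+\sum e_I\sd_I$. Since $\iota(\sd)^2=0$, the terms with least $|I|$ are cocycles. Hence they have the form $[\sd,e_Ig_I]$, and conjugation by $1+\sum e_Ig_I$ removes them. After at most $s$ steps, we obtain an invertible matrix $g$ over $\bigoplus_I e_I\bD[\hbar^{-1}]$ with
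\[
g\,\iota(\sd)\,g^{-1}=\sd,\qquad g\equiv1\ \text{modulo the $e_i$}.
\]

\emph{Step 2: lifting the cocycle.} Rescale $\omega$ so that it lies in $\bC^1(\bO)$ and reduces to its symbol. The map $\iota$ extends to $\Omega\to\bO^\iota[\hbar^{-1}]$, and $[\iota(\sd),\iota(\omega)]=0$. Therefore $\omega'=g\,\iota(\omega)\,g^{-1}$ is a cocycle in $\bC^1(\bO^\iota)[\hbar^{-1}]$ which maps to $\omega$.

\emph{Step 3: removing poles in $\hbar$.} Suppose that $\omega'$ has a pole of order $k>0$. Its leading coefficient maps to zero in $\bC(\bO)/\hbar$, so it is a cocycle in $\bC(\bJ)/\hbar$. By Lemma~\ref{l:van}, $h^1(\bJ/\hbar)=0$. We can therefore lower $k$ by subtracting a coboundary from $\bC(\bJ)[\hbar^{-1}]$. This does not change the image $\omega$. When $k=0$, the reduction of $\omega'$ is the required lift.
\end{proof}

\subsection{Resonances}
Put $T=h^2(K[\zeta])$. Recall that $h^0$ and $h^1$ vanish on free modules. Hence, wherever a module has a free resolution $0\to G_1\to G_0$, its $h^1$ is
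\begin{equation}\label{ker}
\ker\bigl(G_1\ot_{K[\zeta]}T\to G_0\ot_{K[\zeta]}T\bigr).
\end{equation}
In particular, $\sigma$ is a column $b$ with entries in $T$, defined over $K(\mu)$. For Yang--Mills, this holds after inverting a constant linear form in $\zeta$. Let $L'\supseteq L$ be an algebraic closure of $K'(\mu)$.

\begin{lem}\label{l:res}
Let $I\neq\emptyset$. Let $\fm$ be an $L'$-point of $U\times\Sigma''$ at which $b$ is defined, $\zeta\neq0$ and $q_I=0$. Then there is a nonzero column $b_0$ over $L'$ with the following property. If $\varphi$ is a row of functions regular at $\fm$, and $\varphi b\in q_IT_\fm$, then $\varphi(\fm)b_0=0$.
\end{lem}

\begin{proof}
Let $T_0\sub T$ be generated by the entries of $b$. The associated varieties of $T/T_0$ are defined over $L$. Any one which contains $\fm$ has an $L$-point with $\zeta\neq0$, so $q_I$ does not vanish on it, by~\eqref{generic}. Thus $q_I$ is not a zero divisor on $(T/T_0)_\fm$. It follows that $\varphi b\in q_IT_\fm$ implies $\varphi b\in q_I(T_0)_\fm\sub\fm(T_0)_\fm$.

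As $\fm$ lies in the support of $\sigma$, Nakayama's lemma gives $T_0/\fm T_0\neq0$. Let $b_0$ be the image of $b$ under a nonzero linear functional on this space.
\end{proof}

The column $b_0$ does not depend on the amplitudes of the waves. We may therefore vary these freely.

\subsection{End of the proof of Theorem~\ref{t:nogo}}\label{s:ex}
For the first two equations below we take $s=2$ and $I=\{1,2\}$. Fix $k_0\in U\setminus\{0\}$ over $L$, and choose $\fm$ with
\[
\zeta=\frac{Q(\te_{12})}{2\,k_0\cdot\te_{12}}\,k_0 .
\]
At this point $q_{12}=0$ and $q_i=-2\zeta\cdot\te_i$. Hence
\begin{equation}\label{stu}
q_1+q_2+Q(\te_{12})=0,\qquad\text{and $q_1/q_2$ is transcendental over $\C$}.
\end{equation}
In both cases $\ell$ has principal part $Q(D)$. The equation $\ell(a_ie_i)=0$, for a power series $a_i$ in $\hbar$, is then the usual hierarchy of transport equations. We take enough solutions for the leading coefficients $\bar a_i$ to span the space of values of $\delta u$. Since $Q(\te_{12})\neq0$, the operator $\hbar^2\ell$ is invertible on power series multiples of $e_{12}$. This determines $u_{12}$.

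\smallskip\noindent\emph{Klein--Gordon equations.} Here $\ell=Q(D)-f'(u)$, and $b_0$ is a nonzero scalar. Suppose first that $f'''\not\equiv0$. There is a perturbation $u+\hbar^{-1}(a_1e_1+a_2e_2)+a_{12}e_{12}$, with $a_{12}$ a power series. It is admissible, and modulo $\hbar$,
\[
\hbar^2\iota(\ell)\equiv Q(\zeta)-f'''(u)\,\bar a_1\bar a_2\,e_{12}.
\]
By Proposition~\ref{p:lift} and~\eqref{ker}, $f'''\bar a_1\bar a_2\,b\in q_{12}T$. This contradicts Lemma~\ref{l:res}.

If $f$ is quadratic, take instead $u+\hbar^{-2}(a_1e_1+a_2e_2+a_{12}e_{12})$. With $\beta_i=f''\bar a_i\neq0$, we find
\[
\hbar^2\iota(\ell)\equiv Q(\zeta)-\beta_1e_1-\beta_2e_2-\frac{\beta_1\beta_2}{Q(\te_{12})}\,e_{12}.
\]
A lift of $b$ has components $b_1,b_2,b_{12}\in T$ satisfying
\[
q_ib_i=\beta_ib,\qquad q_{12}b_{12}=\beta_2b_1+\beta_1b_2+\frac{\beta_1\beta_2}{Q(\te_{12})}\,b .
\]
By Lemma~\ref{l:res}, $q_1^{-1}+q_2^{-1}+Q(\te_{12})^{-1}$ vanishes at $\fm$. By~\eqref{stu}, this says that $q_1^2+q_1q_2+q_2^2=0$, which is impossible. This proves (3).

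\smallskip\noindent\emph{Wave maps.} Here $\ell v=\nabla^i\nabla_iv+\Rm(v,D^iu)D_iu$, where $\Rm$ is the curvature of the target. Take the perturbation $\exp_uX$, with $X=a_1e_1+a_2e_2+a_{12}e_{12}$. The source term for $a_{12}$ has at most two derivatives, so $a_{12}$ is a power series.

Use the frame obtained by parallel transport along $t\mapsto\exp_u(tX)$. In this frame the connection form changes by $\frac12\Rm(X,\nabla X)$, together with terms in which $X$ is not differentiated. The perturbation is therefore admissible, and modulo $\hbar$,
\[
\hbar\nabla\equiv\zeta+\tfrac12(\te_2-\te_1)\Rm(\bar a_1,\bar a_2)\,e_{12}.
\]
Since $(\te_2-\te_1)\cdot\te_{12}=0$, we obtain $\hbar^2\iota(\ell)\equiv Q(\zeta)+\mathcal V e_{12}$, where
\[
\mathcal Vv=\bigl((\te_2-\te_1)\cdot\zeta\bigr)\Rm(\bar a_1,\bar a_2)v+(\te_1\cdot\te_2)\bigl(\Rm(v,\bar a_1)\bar a_2+\Rm(v,\bar a_2)\bar a_1\bigr).
\]
Proposition~\ref{p:lift} and Lemma~\ref{l:res} give $\langle b_0,\mathcal Vv\rangle=0$ at $\fm$ for all $v$. By bilinearity, this holds for all $\bar a_1,\bar a_2$. Take the part which is skew in $\bar a_1,\bar a_2$. As $(\te_2-\te_1)\cdot\zeta\neq0$ by~\eqref{stu}, the curvature annihilates $b_0$. This contradiction proves (4).

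\smallskip\noindent\emph{Yang--Mills equations in 4D.} Let $\fg$ be the Lie algebra, and take $s=1$, $\te=\te_1$, $e=e_1$ and $q=q_1$. Choose linear coordinates $v=\te\cdot x$, $w$, $y^1$, $y^2$ in which the metric is $2\,dv\,dw+\sum(dy^j)^2$.

We solve $\ell(ae)=0$ in power series, in the gauge $a_v=0$. The operator $\hbar\nabla_v$ is invertible on such series. The $v$-component of the equation determines $a_w=O(\hbar)$ in terms of the $a_{y^j}$. The $y$-components are then transport equations along $w$. The $w$-component follows from the Bianchi identity. So we can make the leading coefficients $\bar a$ span $(\te^\perp/\te)\ot\fg$.

Perturb the connection by $\hbar^{-1}ae$. This is admissible. Modulo $\hbar$, the operator $\hbar^2\iota(\ell)$ is the linearized Yang--Mills operator on the plane wave $\bar a\exp(\te\cdot x)$, to first order in $\bar a$.

Let $k$ span $U\cap\te^\perp$, and choose $\fm$ with $\zeta=k$. The covectors
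\[
k_1=-k,\qquad k_2=\te,\qquad k_3=k-\te
\]
are pairwise independent, have sum zero, and span a totally isotropic plane $\Xi=\Xi^\perp$. In particular $q(\fm)=0$. Choose a constant vector $\nu$ with $\nu\cdot U\neq0$. Then $\nu\cdot k\neq0$, since $\te$ is generic.

Near $\fm$, both $\zeta$ and $\zeta-\te$ are nonzero. So the gauge maps of Example~\ref{ex:gauge} split, and~\eqref{ker} applies to $G$ and $G^\iota$, with the middle term taken modulo gauge. We represent $\sigma$ by a $\fg$-valued covector $b$ with entries in $T$, satisfying
\[
\nu\cdot b=0,\qquad Q(\zeta)b-\zeta\,(\zeta\cdot b)=0 .
\]
Lemma~\ref{l:res} gives $\nu\cdot b_0=0$ and $k\cdot b_0=0$.

After a gauge transformation, the lift of Proposition~\ref{p:lift} has the form $b+eb'$. Pair its equation with a $\fg$-valued covector $a'(\zeta)$ which is regular at $\fm$ and orthogonal to $\zeta-\te$. The term in $b'$ becomes $q\,\langle a',b'\rangle$. The remaining term is the cubic part $\mathcal Y(b,\bar a,a')$ of the Yang--Mills action, evaluated on plane waves. Hence Lemma~\ref{l:res} gives
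\begin{equation}\label{vertex}
\mathcal Y(b_0,\bar a,a')=0\qquad\text{for all }\bar a\in k_2^\perp\ot\fg,\quad a'\in k_3^\perp\ot\fg .
\end{equation}
For waves $\epsilon_i\ot t_i$ with $\epsilon_i\cdot k_i=0$, this cubic term is, up to a nonzero constant, $\langle t_1,[t_2,t_3]\rangle\,Y$, where
\[
Y=(\epsilon_1\cdot\epsilon_2)\,(k_1-k_2)\cdot\epsilon_3+(\epsilon_2\cdot\epsilon_3)\,(k_2-k_3)\cdot\epsilon_1+(\epsilon_3\cdot\epsilon_1)\,(k_3-k_1)\cdot\epsilon_2 .
\]
It vanishes if $\epsilon_i=k_i$ for some $i$.

First take $\epsilon_3=k_1$ and $\epsilon_2\notin\Xi$. Then $Y=2(\epsilon_2\cdot k_1)(k_2\cdot\epsilon_1)$, with $\epsilon_2\cdot k_1\neq0$. Since $\fg$ is semisimple, \eqref{vertex} gives $k_2\cdot b_0=0$. Thus $b_0=k_2\ot t+k_1\ot t'$.

Next take $\epsilon_2,\epsilon_3\notin\Xi$. For $\epsilon_1=k_2$ we have $Y=2(\epsilon_3\cdot k_2)(k_3\cdot\epsilon_2)\neq0$. Hence $t=0$. Finally, $\nu\cdot b_0=0$ gives $t'=0$. So $b_0=0$, a contradiction. This proves (2), and completes the proof of Theorem~\ref{t:nogo}. \qed

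\subsection{Extensions of the theory}\label{s:ext}
Our results are necessary conditions, and we have not classified the equations which satisfy them. Three questions are left open.

First, the cubic Schr\"odinger equation in $2+1$ dimensions is not covered, because its dispersion surface is a translation surface. The second assertion of Lemma~\ref{l:van} can fail in this case, and one would have to localize in $\xi$ as well as in $\mu$.

Secondly, our Lax operators are local in $u$. Finitely many potentials may be added whenever the enlarged system is essentially determined, and Theorems~\ref{t:char}--\ref{t:quad} then apply to that system. We say nothing about other nonlocal coefficients. Nor do we cover constructions in which $u$ is extended to further independent variables, such as Witten's description of the full Yang--Mills equations~\cite{Wi}.

Thirdly, the depth estimate makes sense for any symbol module. It is condition (S) that forces $c=2$, and overdetermined equations can have genuine Lax systems of higher codimension. Formula~\eqref{depth} suggests a route to the characteristic property conjectured for them in~\cite{CK}.

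\begin{thebibliography}{99}

\bibitem{BFKN} S. Berjawi, E.V. Ferapontov, B.S. Kruglikov, V.S. Novikov, \emph{Second-order PDEs in 3D with Einstein--Weyl conformal structure}, arXiv:2104.02716.

\bibitem{Bj} J.-E. Bj\"ork, \emph{Analytic $\mathcal D$-modules and applications}, Kluwer, 1993.

\bibitem{BH} W. Bruns, J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

\bibitem{CK} D.M.J. Calderbank, B. Kruglikov, \emph{Integrability via geometry: dispersionless differential equations in three and four dimensions}, Comm. Math. Phys. \textbf{382} (2021), 1811--1841; arXiv:1612.02753.

\bibitem{CN} F. Calogero, M.C. Nucci, \emph{Lax pairs galore}, J. Math. Phys. \textbf{32} (1991), 72--74.

\bibitem{FK} E.V. Ferapontov, B. Kruglikov, \emph{Dispersionless integrable systems in 3D and Einstein--Weyl geometry}, J. Differential Geom. \textbf{97} (2014), 215--254.

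\bibitem{FrK} T. Frelik, W. Kry\'nski, \emph{Rigidity theorems for cone structures}, arXiv:2608.12907.

\bibitem{Ga} O. Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem{KM} W. Kry\'nski, O. Makhmali, \emph{The Cayley cubic and differential equations}, arXiv:1901.00958.

\bibitem{Ma} M. Marvan, \emph{On zero-curvature representations of partial differential equations}, in: Differential Geometry and its Applications (Opava, 1992), Silesian University, 1993, 103--122.

\bibitem{Pe} R. Penrose, \emph{Nonlinear gravitons and curved twistor theory}, Gen. Relativity Gravitation \textbf{7} (1976), 31--52.

\bibitem{PH} J.F. Pleba\'nski, S. Hacyan, \emph{Null geodesic surfaces and Goldberg--Sachs theorem in complex Riemannian spaces}, J. Math. Phys. \textbf{16} (1975), 2403--2407.

\bibitem{Sa} S. Sakovich, \emph{True and fake Lax pairs: how to distinguish them}, arXiv:nlin/0112027.

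\bibitem{Se} A. Sergyeyev, \emph{New integrable $(3+1)$-dimensional systems and contact geometry}, Lett. Math. Phys. \textbf{108} (2018), 359--376.

\bibitem{Vi} A.M. Vinogradov, \emph{The $\mathcal C$-spectral sequence, Lagrangian formalism, and conservation laws, I, II}, J. Math. Anal. Appl. \textbf{100} (1984), 1--129.

\bibitem{Wa} R.S. Ward, \emph{Integrable and solvable systems, and relations among them}, Philos. Trans. Roy. Soc. London A \textbf{315} (1985), 451--457.

\bibitem{Wi} E. Witten, \emph{An interpretation of classical Yang--Mills theory}, Phys. Lett. B \textbf{77} (1978), 394--398.

\bibitem{ZS1} V.E. Zakharov, E.I. Schulman, \emph{Degenerative dispersion laws, motion invariants and kinetic equations}, Physica D \textbf{1} (1980), 192--202.

\bibitem{ZS2} V.E. Zakharov, E.I. Schulman, \emph{On additional motion invariants of classical Hamiltonian wave systems}, Physica D \textbf{29} (1988), 283--320.

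\end{thebibliography}

\end{document}
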